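# Finite-time blow-up for the generalised Aw–Rascle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smooth solutions of the multi-dimensional Aw–Rascle system with velocity offset $\nabla p(\varrho)$ can break down in finite time, for every smooth cost function with $p'>0$. Blow-up occurs for arbitrarily small $C^\infty$ perturbations of any uniform flow, at a time that is optimal up to a logarithmic factor. In two dimensions the data that blow up are also dense in $W^{2,r}\times W^{1,r}$ for every $r<\infty$. The singularity forms at a single point and involves neither vacuum nor congestion.

## 1. Introduction

The second order traffic model of Aw and Rascle [3] and Zhang [16] distinguishes the actual velocity of the cars from their preferred velocity, which each driver keeps. Taking the difference of the two velocities to be the gradient of a cost function gives a model that makes sense in any dimension:

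$$
\partial_t\varrho+\operatorname{div}(\varrho\mathbf u)=0,\qquad
\partial_t(\varrho\mathbf w)+\operatorname{div}(\varrho\mathbf w\otimes\mathbf u)=0,\qquad
\mathbf w=\mathbf u+\nabla p(\varrho).
\tag{1.1}
$$

We consider (1.1) on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Throughout, $p$ is smooth and $p'>0$ on an open interval $\mathcal D\subset(0,\infty)$. This covers $p=\varrho^\gamma$ and the singular costs used for pedestrian flow in [1].

Chaudhuri, Gwiazda and Zatorska [5] constructed global measure-valued solutions of (1.1) and showed that these agree with the classical solution for as long as it exists. Local classical solutions were then obtained in [7], and non-unique weak solutions in [4]; see the survey [15]. In one dimension, for the usual choices of $p$, regular solutions without vacuum are global for arbitrarily large data [6, 8, 11]. These works leave open whether the dissipation in (1.1) also prevents singularities in higher dimensions, even for small data.

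Our first main result is that it does not. Every uniform flow on $\mathbb T^2$ or $\mathbb T^3$ has arbitrarily small smooth perturbations that blow up, although their density stays almost constant. Our second main result is that every smooth datum on $\mathbb T^2$ can be approximated in $W^{2,r}\times W^{1,r}$ by smooth data that blow up at any prescribed, sufficiently small time.

The singularity is made of infinitely many nested layers, each amplified by the previous one. This mechanism is due to Córdoba and Martínez-Zoroa [9], who used it for the forced incompressible porous media equation (IPM); see also [2]. An upper bound on the pressure Hessian, an idea from the Euler construction [13], allowed Zheng [17] and Dai [10] to remove the force for IPM. These two papers are the closest earlier work. The asymmetric profile of Section 3.3, the growth law (3.12) and the rotation argument of Lemma 4.1 are counterparts of those in [17], and we claim no novelty for them.

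For a very stiff cost and a fixed direction of $\mathbf w$, system (1.1) formally reduces to IPM. However, no stability property of the IPM singularities is known that would transfer them to (1.1). The method does not carry over directly either. In [17] the non-oscillatory errors are controlled by solving the linearised equation backward in time, and this is impossible for (1.1), where the density obeys a parabolic equation.

We replace this step by a duality argument (Lemma 3.2). It estimates the transport part and the parabolic part of the adjoint system in opposite time directions, and couples them through $L^4$ norms only. We also never solve (1.1) exactly at an intermediate stage. Each approximation is smoothed, as in a Nash–Moser scheme, and its error is corrected when the next layer is added. Finite expansions then suffice, and Gevrey classes are not needed.

## 2. Definition of solution and main results

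### 2.1. Motivation: a-priori estimates

For smooth solutions with $\varrho>0$, system (1.1) reads

$$
\partial_t\varrho+\operatorname{div}(\varrho\mathbf w)=\operatorname{div}(\varrho p'(\varrho)\nabla\varrho),\qquad
\partial_t\mathbf w+\mathbf u\cdot\nabla\mathbf w=0 .
$$

The quantity $\det\nabla\mathbf w/\varrho$ is transported. For $d=1$ this bounds $\partial_x w$ by the density. For $d\ge2$ it gives no control of a gradient of rank one, and the energy method yields only the following bound.

**Lemma 2.1.** *Let $d=2,3$, $\bar\varrho\in\mathcal D$ and $\bar{\mathbf w}\in\mathbb R^d$. If $\|\varrho_0-\bar\varrho\|_{H^3}+\|\mathbf w_0-\bar{\mathbf w}\|_{H^3}\le\varepsilon$ and $\varepsilon$ is small, then a smooth solution satisfies $\|\varrho-\bar\varrho\|_{H^3}+\|\mathbf w-\bar{\mathbf w}\|_{H^3}\le C\varepsilon$ for $t\le c/\varepsilon$.*

*Proof.* By Galilean invariance take $\bar{\mathbf w}=0$, and replace $\bar\varrho$ by the mean of $\varrho_0$. While $y=\|\varrho-\bar\varrho\|_{H^3}$ and $z=\|\mathbf w\|_{H^3}$ are small, the standard commutator estimates give

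$$
(y^2)'+c\|\nabla\varrho\|_{H^3}^2\le Cz^2,\qquad z'\le C\big(z+\|\nabla\varrho\|_{H^3}\big)z .
$$

As long as $z\le2\varepsilon$, the first inequality and the Poincaré inequality give $y\le C\varepsilon$ and $\int_0^t\|\nabla\varrho\|_{H^3}\le C\varepsilon(1+t)$. The second then gives $z\le\varepsilon e^{C\varepsilon(1+t)}$, which closes the bootstrap for $t\le c/\varepsilon$. $\square$

### 2.2. Definition of a singular solution

**Definition 2.2.** A smooth solution of (1.1) on $[0,T)\times\mathbb T^2$ *blows up at time $T$* if there is a point $x_*$ such that the following conditions hold.

- The solution extends smoothly to $([0,T]\times\mathbb T^2)\setminus\{(T,x_*)\}$, and $\varrho$ stays in a compact subset of $\mathcal D$.
- We have $\varrho\in L^\infty(0,T;W^{2,r})$ and $\mathbf w\in L^\infty(0,T;W^{1,r})$ for all $r<\infty$, and $\operatorname{div}\mathbf u$ is bounded.
- Along a trajectory ending at $x_*$, both $\operatorname{div}\mathbf w$ and $\Delta p(\varrho)$ tend to $-\infty$ as $t\to T$. Moreover,
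$$\int_0^T\|\nabla\mathbf w\|_{L^\infty}\,dt=\int_0^T\|\nabla\mathbf u\|_{L^\infty}\,dt=\infty .$$

### 2.3. The main results

**Theorem 2.3.** *Let $\bar\varrho\in\mathcal D$, $\bar{\mathbf w}\in\mathbb R^2$ and $m\in\mathbb N$. There is a constant $C_m$ such that, for every sufficiently large $T$, there are data $(\varrho_0,\mathbf w_0)\in C^\infty(\mathbb T^2)$ with*

$$
\|\varrho_0-\bar\varrho\|_{C^m}+\|\mathbf w_0-\bar{\mathbf w}\|_{C^m}\le\frac{(\log T)^{C_m}}{T}
$$

*whose solution blows up at time $T$. The same bound holds for $|\varrho-\bar\varrho|+|\mathbf w-\bar{\mathbf w}|$ on $[0,T)\times\mathbb T^2$.*

**Theorem 2.4.** *Let $(\varrho_*,\mathbf w_*)\in C^\infty(\mathbb T^2)$, with $\varrho_*$ taking values in $\mathcal D$. Let $2<r<\infty$ and $\varepsilon>0$. For every sufficiently small $T>0$ there are data $(\varrho_0,\mathbf w_0)\in C^\infty(\mathbb T^2)$ with*

$$
\|\varrho_0-\varrho_*\|_{W^{2,r}}+\|\mathbf w_0-\mathbf w_*\|_{W^{1,r}}\le\varepsilon
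$$

*whose solution blows up at time $T$.*

**Remark 2.5.** By Lemma 2.1, the bound in Theorem 2.3 is optimal up to the logarithm when $m\ge3$. Solutions independent of the remaining variables give Theorem 2.3 on $\mathbb T^d$ for all $d\ge3$, with singular set $\{x_*\}\times\mathbb T^{d-2}$.

**Remark 2.6.** The local solution is unique [7], so these data have no global classical solution. For $p=\varrho^\gamma$, $\gamma\ge1$, weak–strong uniqueness [5] shows that every measure-valued solution with these data develops the same singularity. We do not claim that the blow-up is stable.

The paper is arranged as follows. Section 3 shows how to add one layer to an approximate solution. In Section 4 we iterate this step and pass to the limit. Sections 5 and 6 provide the first layer for Theorems 2.3 and 2.4, respectively.

## 3. Construction of solutions: the approximation scheme

### 3.1. Lagrangian formulation

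Replacing $p$ by $p(\bar\varrho\,\cdot)$, we normalise the mean density to $1$. We write $(\nabla v)_{ij}=\partial_jv^i$ and $(v\otimes v')z=(v'\cdot z)v$. Inequalities between matrices refer to their quadratic forms. The symbol $\partial^j$ stands for any derivative of order $j$ in $(t,a)$, and $\|\cdot\|_m$ is the norm of $C^m([0,1]\times\mathbb T^2)$.

Fix $T>0$, and put $P(J)=Tp(1/J)$ and $V=P^{-1}$. Let $W:\mathbb T^2\to\mathbb R^2$ be given. For a map $X(t,a)$, $t\in[0,1]$, with $X-\mathrm{id}$ periodic in $a$, set

$$
F=\nabla X,\qquad J=\det F,\qquad q=P(J),\qquad Z=X_t-W,\qquad R=Z+F^{-\top}\nabla q,
$$

$$
A=\nabla W\,F^{-1},\qquad U=F_tF^{-1},\qquad B=A-U .
$$

If $J>0$, then $X(t,\cdot)$ is a covering of degree one, and hence a diffeomorphism of $\mathbb T^2$. If in addition $R=0$, then

$$
\varrho(Tt,X(t,a))=1/J(t,a),\qquad T\,\mathbf w(Tt,X(t,a))=W(a)
\tag{3.1}
$$

defines a solution of (1.1). The matrices $A$, $U$, $B$ are then the values of $T\nabla\mathbf w$, $T\nabla\mathbf u$, $T\nabla^2p(\varrho)$ along trajectories. The function $W$ remains fixed throughout the construction; only $X$ changes.

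We use the usual smoothing operators $S_\Lambda$, $\Lambda\ge1$. They are obtained by Seeley extension in $t$ [14], followed by convolution with a Schwartz kernel of integral one whose higher moments vanish. They satisfy

$$
\|S_\Lambda v\|_m\le K_m\Lambda^m\|v\|_0,\qquad
\|S_\Lambda v-v\|_m\le C_{m,l}\Lambda^{-l}\|v\|_{m+l}.
\tag{3.2}
$$

Fix a sequence $(K_m)$ for which (3.2) holds, and a compact interval $\mathcal I$ with $1/\mathcal I\subset\mathcal D$. A small constant $c_0=c_0(p,\mathcal I)$ and a large absolute constant $C_*$ will be chosen below.

**Definition 3.1.** Let $N\ge T+T^{-1}$, let $k\ge1$ be an integer, and put $\lambda=N^{C_*k}$. A smooth map $X$ is *$(N,k)$-admissible* if:

- **(A1)** $\|X-\mathrm{id}\|_m+\|W\|_m\le K_mN^{m+1}$ for all $m\ge0$;
- **(A2)** $J\in\mathcal I$, $B\le\mathrm{Id}$, and
$$\mathcal N(X):=\sup_t\big(\|A\|_{L^4}+\|U\|_{L^4}\big)+\|X_t\|_0+\|W\|_0\le c_0T^{1/2};$$
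- **(A3)** $\|R\|_0\le\lambda^{-4}$.

In this section, **a constant $C$ in an exponent, as in $N^C$, is always absolute**. Other constants, and the meaning of "$N$ large", may depend on $p$, $\mathcal I$, $(K_m)$, $k$ and the number of derivatives considered.

For a unit vector $\tau$ define

$$
G=F^\top F,\qquad Q=F^\top(F_t+B^\top F),\qquad c=-JP'(J),\qquad
\Gamma=\frac{Q\tau\cdot\tau}{G\tau\cdot\tau}=\frac{\nabla W\tau\cdot F\tau}{|F\tau|^2}.
$$

Note that $c$ is comparable to $T$. By (A1) and the chain rule there is an absolute $C_0$ such that

$$
|\partial^jv|\le C_jN^{C_0(j+1)}
\tag{3.3}
$$

whenever $v$ is one of $F^{\pm1}$, $G^{\pm1}$, $J^{\pm1}$, $Z$, $R$, $B$, $Q$, $c$, $q/T$, $P'(J)^{\pm1}$, $|F\tau|^{-2}$, $\Gamma$.

We put $D=N^{C_1}$, where $C_1\ge4C_0+4$ will be taken large in terms of $C_0$. The constant $C_*$ is chosen after $C_1$.

### 3.2. The linearised system

Perturb $X$ by $\eta=F\zeta$, and perturb $q$ by $\Pi=\pi-\eta\cdot Z$. The new unknowns are $\zeta$ and $\pi$, and the errors are

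$$
\mathcal E_1=(F+\nabla\eta)^\top(Z+\eta_t)+\nabla(q+\Pi),\qquad
\mathcal E_2=\det(F+\nabla\eta)-V(q+\Pi).
$$

The residual of the map $X+\eta$ equals

$$
(F+\nabla\eta)^{-\top}\Big(\mathcal E_1+\nabla\big[P(V(q+\Pi)+\mathcal E_2)-P(V(q+\Pi))\big]\Big).
\tag{3.4}
$$

We have $\nabla Z=-BF$ and $V'(q)\nabla q=\nabla J$, and the Piola identity gives $\operatorname{cof}F:\nabla\eta=\operatorname{div}(J\zeta)$. Therefore

$$
\begin{aligned}
\mathcal E_1&=G\zeta_t+Q\zeta+\nabla\pi+F^\top R+(\nabla\eta)^\top\eta_t,\\
\mathcal E_2&=J\operatorname{div}\zeta-V'(q)\pi+V'(q)\,\eta\cdot R+\det\nabla\eta-\mathcal T(\Pi),
\end{aligned}
\tag{3.5}
$$

where $\mathcal T(\Pi)=V(q+\Pi)-V(q)-V'(q)\Pi$.

The next lemma inverts the linear part with a polynomial loss. No initial condition is imposed: the lemma selects one. Write

$$
[v]_m=\max_{i+j\le m}D^{-3i-j}\,\|\partial_t^i\nabla^jv\|_0 .
$$

**Lemma 3.2.** *Let $c_0$ be small and $C_1$ large. Let $m\in\mathbb N$, put $m'=2m+7$, and let $X$ be $(N,k)$-admissible with $N$ large. Then for all $f_1,f_2\in C^{m'}$ the system*

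$$
G\zeta_t+Q\zeta+\nabla\pi=f_1,\qquad J\operatorname{div}\zeta-V'(q)\pi=f_2
\tag{3.6}
$$

*has a solution with $[\zeta]_m+[\pi]_m\le N^C\big([f_1]_{m'}+[f_2]_{m'}\big)$.*

*Proof.* The second equation gives $\pi=-c\operatorname{div}\zeta-P'(J)f_2$. It remains to solve

$$
\mathcal L\zeta:=G\zeta_t+Q\zeta-\nabla(c\operatorname{div}\zeta)=f,\qquad f:=f_1+\nabla(P'(J)f_2).
$$

The formal adjoint is

$$
\mathcal L^*\psi=F^\top\big(-(F\psi)_t+BF\psi\big)-\nabla(c\operatorname{div}\psi).
$$

Let $\psi\in C_c^\infty((0,1)\times\mathbb T^2;\mathbb R^2)$.

**Step 1: an $L^2$ estimate for the adjoint.** In this step we regard all functions as functions of $x=X(t,a)$, and constants depend only on $p$ and $\mathcal I$. Put $\varrho=1/J$, $u=X_t$, $D_t=\partial_t+u\cdot\nabla_x$, and

$$
v=F\psi,\qquad f^*=F^{-\top}\mathcal L^*\psi,\qquad
\sigma=\operatorname{div}_x(\varrho v)=\varrho\operatorname{div}_a\psi .
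$$

Then $D_tv=Bv-\nabla_x(c\sigma/\varrho)-f^*$. Multiplying by $\varrho v$ gives

$$
\frac12\frac{d}{dt}\int\varrho|v|^2=\int\varrho Bv\cdot v+\int\frac{c\sigma^2}{\varrho}-\int\varrho f^*\cdot v .
$$

Since $B\le\mathrm{Id}$ and $v(0)=0$, Grönwall's lemma, applied *forward* in time, yields

$$
\sup_t\|v\|_{L^2}^2\le CT\int_0^1\|\sigma\|_{L^2}^2\,dt+C\int_0^1\|f^*\|_{L^2}^2\,dt .
\tag{3.7}
$$

Next, we have

$$
\sigma_t+\operatorname{div}_x(\sigma u)=\varrho\operatorname{div}_a\psi_t=\operatorname{div}_x\big(\varrho(D_tv-Uv)\big).
$$

As $\varrho\nabla_x(c\sigma/\varrho)=\nabla_x(c\sigma)-\sigma\nabla_xq$, it follows that

$$
\sigma_t+\Delta_x(c\sigma)=\operatorname{div}_x\big(\sigma(\nabla_xq-u)+\varrho(B-U)v-\varrho f^*\big).
$$

Here $\nabla_xq=R-Z$. Thus (A2) and (A3) give $\|\nabla_xq-u\|_{L^\infty}+\|B-U\|_{L^4}\le Cc_0T^{1/2}$.

Test the last equation with $\Phi=(-\Delta_x)^{-1}\sigma$, and use $\|\nabla\Phi\|_{L^4}\le C\|\sigma\|_{L^2}$ and Young's inequality. We obtain

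$$
-\frac{d}{dt}\|\nabla\Phi\|_{L^2}^2+\frac TC\|\sigma\|_{L^2}^2
\le Cc_0^2\big(\|\nabla\Phi\|_{L^2}^2+\|v\|_{L^2}^2\big)+\frac CT\|f^*\|_{L^2}^2 .
$$

Since $\Phi(1)=0$, Grönwall's lemma, now applied *backward* in time, yields

$$
T\int_0^1\|\sigma\|_{L^2}^2\,dt\le Cc_0^2\sup_t\|v\|_{L^2}^2+\frac CT\int_0^1\|f^*\|_{L^2}^2\,dt .
\tag{3.8}
$$

Fix $c_0$ so small that (3.7) and (3.8) close. Writing $\|\cdot\|$ for the norm of $L^2(dt\,da)$, we conclude that $\|\psi\|+\|\operatorname{div}\psi\|\le N^C\|\mathcal L^*\psi\|$.

**Step 2: derivatives.** Pair $\mathcal L^*\psi$ with $-\psi_t$. The leading terms are $\iint G\psi_t\cdot\psi_t$ and $\frac12\iint c_t(\operatorname{div}\psi)^2$, so Step 1 bounds $\|\psi_t\|$. The expression for $\mathcal L^*\psi$ then bounds $\|\nabla\operatorname{div}\psi\|$. Hence

$$
\|\psi\|_*:=\|\psi\|+\|\psi_t\|+\|\operatorname{div}\psi\|+\|\nabla\operatorname{div}\psi\|\le N^{C_2}\|\mathcal L^*\psi\|,
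\tag{3.9}
$$

where $C_2$ depends only on $C_0$.

Let $n=m+3$ and $\mathcal A=(1-D^{-2}\Delta_a)^n$. If $v$ is a coefficient of $\mathcal L^*$, then (3.3) and the Leibniz rule show that $[\mathcal A,v]\mathcal A^{-1}$ has $L^2$ operator norm at most $C_nN^{3C_0}/D$. The same holds for its adjoint $\mathcal A^{-1}v\mathcal A-v$. Since $\mathcal A$ commutes with derivatives,

$$
\|\mathcal A^{-1}\mathcal L^*\mathcal A\psi-\mathcal L^*\psi\|\le C_nN^{3C_0}D^{-1}\|\psi\|_* .
$$

For $C_1\ge3C_0+C_2+1$ this error is absorbed in (3.9). Replacing $\psi$ by $\mathcal A^{-1}\psi$, we get

$$
\|\mathcal A^{-1}\psi\|\le2N^{C_2}\|\mathcal A^{-1}\mathcal L^*\psi\| .
$$

**Step 3: duality.** By the last inequality, the functional $\mathcal A^{-1}\mathcal L^*\psi\mapsto\langle f,\psi\rangle$ is well defined, with norm at most $2N^{C_2}\|\mathcal Af\|$. The Hahn–Banach and Riesz theorems give $\zeta$ such that $\mathcal L\zeta=f$ in distributions and $\|\mathcal A\zeta\|\le2N^{C_2}\|\mathcal Af\|$.

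The identity $\zeta_t=G^{-1}\big(f-Q\zeta+\nabla(c\operatorname{div}\zeta)\big)$ trades a time derivative for at most two space derivatives and a coefficient bounded by $D$. By induction on $i$,

$$
\|\partial_t^i\nabla^j\zeta\|\le C_nN^{C_2}D^{3i+j}[f]_{2n}\qquad\text{for }2i+j\le2n .
$$

The embedding $H^2((0,1)\times\mathbb T^2)\subset C^0$ costs a further factor $D^6$. This bounds $[\zeta]_{m+1}$, and hence $[\pi]_m$. $\square$

### 3.3. Adding one layer

From now on we assume that

$$
\nabla W(0)=g\otimes b,\qquad |g|=1 .
\tag{3.10}
$$

With $g^\flat=(g_2,-g_1)$, define the orthonormal frame

$$
e_\varphi=\cos\varphi\,g^\flat+\sin\varphi\,g,\qquad
n_\varphi=-\sin\varphi\,g^\flat+\cos\varphi\,g .
$$

Thus $g=\sin\varphi\,e_\varphi+\cos\varphi\,n_\varphi$.

Given a terminal angle $\alpha'$ and a terminal strength $M'$, define functions of $t$ by

$$
\dot\varphi=n_\varphi\cdot Ue_\varphi,\qquad \varphi(1)=\alpha',
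\tag{3.11}
$$

$$
\omega(t)=\exp\int_t^1e_\varphi\cdot Be_\varphi\,dt',\qquad
\mu(t)=M'\omega(t)\frac{J(1,0)}{J(t,0)},
\tag{3.12}
$$

where $U$ and $B$ are evaluated at $a=0$. By (A2), $\omega\le3$ and $0<\mu\le CM'$.

For $0<\delta\le1$ let $h_\delta$ be a smooth $1$-periodic function of mean zero such that

$$
h_\delta'(0)=1,\qquad -\delta\le h_\delta'\le1,\qquad |h_\delta^{(j)}|\le C_j\delta^{-j}.
$$

For example, take $h_\delta'$ to be a multiple of the mean-free part of a bump of width $\delta/2$. We also fix a smooth cut-off $0\le\chi\le1$, supported in the unit ball, with $\chi(0)=1$.

**Proposition 3.3.** *Let $X$ be $(N,k)$-admissible with $N$ large, and assume (3.10). Suppose that $1\le M'\le N^{1/2}$ and $|A(1,0)e_{\alpha'}|\ge1/N$.*

*Then there is a smooth map $X'$ satisfying (A1) and (A3) with parameters $(\lambda^2,k+1)$. There is also a function $\vartheta(a)$, supported in $\{|a|\le N^{-4}\}$, with $\vartheta(0)=1$ and $-(M')^{-2}\le\vartheta\le1$. They satisfy, on $[0,1]\times\mathbb T^2$,*

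$$
\begin{aligned}
&|X'-X|+|X'_t-X_t|+|J'-J|\le N^{-2},\\
&|A'-A+\vartheta\mu\,g\otimes n_\varphi|+|U'-U+\vartheta\mu\sin\varphi\,e_\varphi\otimes n_\varphi|\le N^{-2},
\end{aligned}
\tag{3.13}
$$

*and*

$$
|\partial^j(X'-X)(t,a)|\le N^{-2}+\lambda^{2k}\omega(t)\mathbf 1_{\{|a|\le N^{-4}\}},\qquad j\le k .
\tag{3.14}
$$

Here primes on $J$, $A$, $U$, $B$ refer to the map $X'$. Subtracting the two matrix estimates in (3.13) gives

$$
|B'-B+\vartheta\mu\cos\varphi\,n_\varphi\otimes n_\varphi|\le N^{-2}.
\tag{3.15}
$$

*Proof.* **Step 1: the amplitude.** Choose unit vectors $\tau\perp\xi$ such that $F(1,0)\tau$ and $F(1,0)^{-\top}\xi$ are positive multiples of $e_{\alpha'}$ and $n_{\alpha'}$. Since $F_t=UF$, the vectors $F(t,0)\tau$ and $F(t,0)^{-\top}\xi$ point along $e_{\varphi(t)}$ and $n_{\varphi(t)}$ for all $t$. Also $|F^{-\top}\xi|=|F\tau|/J$.

Put $s(t,a)=\exp\int_t^1\Gamma(t',a)\,dt'$. At $a=0$ we have $\Gamma=e_\varphi\cdot Ae_\varphi$ and $\partial_t\log|F\tau|=e_\varphi\cdot Ue_\varphi$. Therefore

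$$
s(t,0)\,|F(t,0)\tau|=\omega(t)\,|F(1,0)\tau| .
$$

By (3.3), for $|a|\le1/D$,

$$
N^{-C}\omega\le s\le N^C\omega,\qquad |\partial^j s^{\pm1}|\le C_jD^js^{\pm1}.
\tag{3.16}
$$

The hypothesis on $A(1,0)e_{\alpha'}$ gives $|b\cdot\tau|\ge N^{-C}$. Hence there is a number $s_0$ with $|s_0|\le N^C$ and

$$
s_0\,s(t,0)\,(b\cdot\tau)\,|F(t,0)^{-\top}\xi|=\mu(t).
\tag{3.17}
$$

The exponents in this step do not depend on $C_1$.

**Step 2: profiles.** We look for $\zeta$ and $\pi$ as functions of $(t,a,\theta)$, $1$-periodic in $\theta$, to be evaluated at $\theta=\lambda\xi\cdot a$. Accordingly, the gradients of the unknowns in (3.5) are replaced by $\nabla+\lambda\xi\partial_\theta$.

Split a profile as $v=\bar v+\tilde v$, where $\bar v$ is the mean in $\theta$. We write $v=\mathcal O(\varepsilon)$ if $\tilde v$ vanishes for $|a|\ge1/D$ and

$$
|\partial_t^i\nabla^j\bar v|\le C\varepsilon D^{3i+j},\qquad
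|\partial_t^i\nabla^j\partial_\theta^l\tilde v|\le C\varepsilon\,\omega(t)D^{3i+j+l}.
$$

The support condition makes the evaluation at $\theta=\lambda\xi\cdot a$ well defined on the torus. We perform finitely many operations, each of which loses finitely many derivatives. So these bounds are needed only up to a finite order depending on $k$, which we do not record.

Write $v\lesssim\varepsilon$ for $v=\mathcal O(N^C\varepsilon)$. Since $\omega\le3$, this relation is multiplicative. It is preserved by $\partial_t$, $\nabla$, $\partial_\theta$, by multiplication with the coefficients (3.3), and by $\partial_\theta^{-1}$ on mean-free profiles. By (3.16), it is also preserved by the solution operator

$$
\tilde v\longmapsto z=-s\int_t^1\frac{\tilde v}{s}\,dt'
\tag{3.18}
$$

of the equation $z_t+\Gamma z=\tilde v$. Interpolation between (A3) and (3.3) gives $R\lesssim\lambda^{-2}$.

We now choose $C_*$ so large that all the factors $N^C$ arising in this proof are at most $\lambda^{1/100}$. This is possible because one correction step below involves an absolute number of these operations.

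The leading wave is

$$
\zeta_0=\lambda^{-1}s_0\,\chi(Da)\,s(t,a)\,h_\delta(\theta)\,\tau,\qquad \pi_0=0,\qquad \delta=(M')^{-2}.
$$

It satisfies $\zeta_0\lesssim\lambda^{-1}$, $\xi\cdot\zeta_0=0$ and $\tau\cdot(G\partial_t+Q)\zeta_0=0$.

For any profile $\eta$, the nonlinear terms in (3.5) that carry a factor $\lambda$ are

$$
\lambda\,(\partial_\theta\eta\cdot\eta_t)\,\xi\quad\text{in }\mathcal E_1,\qquad
\lambda\,\partial_\theta\eta\cdot(\operatorname{cof}\nabla\eta)\xi\quad\text{in }\mathcal E_2 .
\tag{3.19}
$$

There is no term in $\lambda^2$, because $\partial_\theta\eta\otimes\xi$ has rank one. Thus the leading wave has $\tau\cdot\mathcal E_1\lesssim\lambda^{-2}$ and $\mathcal E_1,\mathcal E_2\lesssim\lambda^{-1}$. In particular, it satisfies the following conditions with $\nu=13/10$:

$$
\begin{gathered}
\zeta,\pi=\mathcal O(\lambda^{-19/20}),\qquad
\tau\cdot\tilde{\mathcal E}_1=\mathcal O(\lambda^{-\nu}),\\
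\bar{\mathcal E}_1,\bar{\mathcal E}_2=\mathcal O(\lambda^{-\nu+1/3}),\qquad
\xi\cdot\tilde{\mathcal E}_1,\ \tilde{\mathcal E}_2=\mathcal O(\lambda^{-\nu+2/3}).
\end{gathered}
\tag{3.20}
$$

**Step 3: corrections.** Assume (3.20) for some $\nu\ge13/10$. We improve $\nu$ to $\nu+1/4$.

Add to $(\zeta,\pi)$ the correction $(\bar z+z_1\tau+z_2\xi,\ \bar\pi_1+\tilde\pi_1)$. Here $(\bar z,\bar\pi_1)$ is the solution of (3.6) with $f_i=-\bar{\mathcal E}_i$ given by Lemma 3.2. The mean-free profiles $z_1$, $z_2$, $\tilde\pi_1$ solve

$$
\partial_tz_1+\Gamma z_1=-\frac{\tau\cdot\tilde{\mathcal E}_1}{|F\tau|^2},\qquad
\lambda J\partial_\theta z_2=-\tilde{\mathcal E}_2,\qquad
\lambda\partial_\theta\tilde\pi_1=-\xi\cdot\tilde{\mathcal E}_1,
$$

with $z_1$ given by (3.18). Then

$$
\bar z,\bar\pi_1\lesssim\lambda^{-\nu+1/3},\qquad z_1\lesssim\lambda^{-\nu},\qquad
z_2,\tilde\pi_1\lesssim\lambda^{-\nu-1/3}.
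\tag{3.21}
$$

All of these are $\mathcal O(\lambda^{-19/20})$, so the first condition in (3.20) persists. The old errors are cancelled, and the new errors consist of three groups of terms.

1. *The remaining linear terms.* These are $(G\partial_t+Q)(z_2\xi)+\nabla\tilde\pi_1$ and the $\xi$-component of $(G\partial_t+Q)(z_1\tau)$ in $\mathcal E_1$, and $J\operatorname{div}(z_1\tau+z_2\xi)-V'(q)\tilde\pi_1$ in $\mathcal E_2$. They are mean-free and $\lesssim\lambda^{-\nu}$. Their contribution to $\tau\cdot\mathcal E_1$ is $\lesssim\lambda^{-\nu-1/3}$.

2. *The increments of $(\nabla\eta)^\top\eta_t$, $\det\nabla\eta$, $\mathcal T(\Pi)$ and $V'(q)\eta\cdot R$, with slow gradients only.* Each contains a correction and another factor $\lesssim\lambda^{-19/20}$; for $\mathcal T$ this follows from Taylor's formula. Hence they are $\lesssim\lambda^{-\nu+1/3-19/20}$.

3. *The increments of (3.19).* They do not contribute to $\tau\cdot\mathcal E_1$. Write either term as a bilinear form $\mathcal B(\eta,\eta)$ whose first argument carries $\partial_\theta$. If $\eta_1$ denotes the increment of $\eta$, then the increment of this term is
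$$\mathcal B(\tilde\eta_1,\eta+\eta_1)+\mathcal B(\eta,\tilde\eta_1)+\mathcal B(\eta,\bar\eta_1).$$
The first two summands are $\lesssim\lambda^{-\nu+1/20}$. The third is $\lesssim\lambda^{-\nu+1/3+1/20}$, and it is mean-free.

Now we have

$$
-\tfrac13+\tfrac1{100}<-\tfrac14,\qquad
\tfrac1{20}+\tfrac1{100}<\tfrac13-\tfrac14,\qquad
\tfrac13+\tfrac1{20}+\tfrac1{100}<\tfrac23-\tfrac14 .
$$

These three inequalities give the three error bounds in (3.20), with $\nu+1/4$ in place of $\nu$.

**Step 4: smoothing.** Repeat Step 3 a finite number of times and evaluate at $\theta=\lambda\xi\cdot a$. A derivative of an evaluated profile costs at most $\lambda^{3/2}$. By (3.4), the residual of $X+\eta$ is then at most $\lambda^{-L}$, where $L=L(k)$ may be prescribed arbitrarily.

Moreover, $\|X+\eta-\mathrm{id}\|_m\le C\lambda^{3m/2+1}$ up to any prescribed order $m$. Put

$$
X'=\mathrm{id}+S_{\lambda^2}(X+\eta-\mathrm{id}).
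$$

The second bound in (3.2), with $l$ large, gives $\|X'-X-\eta\|_{k+2}\le\lambda^{-L}$. The residual involves only two derivatives of the map, with a Lipschitz constant polynomial in $\lambda$. For $L$ large enough we therefore obtain $\|R'\|_0\le\lambda^{-8C_*(k+1)}$, which is (A3) for $(\lambda^2,k+1)$.

The first bound in (3.2) gives

$$
\|X'-\mathrm{id}\|_m+\|W\|_m\le K_m\lambda^{2m}(K_0N+1)+K_mN^{m+1}\le K_m\lambda^{2(m+1)}
$$

for *all* $m$, with a threshold for $N$ independent of $m$. This is (A1).

The first $k$ derivatives of $\bar\eta$ are bounded by $N^CD^{3k}\lambda^{-19/20}\le N^{-3}$. Those of the evaluated $\tilde\eta$ are bounded by $\lambda^{2k}\omega(t)$ and vanish for $|a|>N^{-4}$. This proves (3.14).

**Step 5: the new gradients.** Put $\vartheta(a)=\chi(Da)h_\delta'(\lambda\xi\cdot a)$ and $S=s_0s\vartheta$. By (3.21), the oscillatory part of $\zeta-\zeta_0$ is $\lesssim\lambda^{-13/10}$. Hence

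$$
\nabla X'=F(\mathrm{Id}+S\,\tau\otimes\xi)+O(\lambda^{-1/4}),
$$

and this expansion may be differentiated once in $t$.

Since $\tau\perp\xi$, the matrix in parentheses has determinant $1$ and inverse $\mathrm{Id}-S\tau\otimes\xi$. Also $S_t=-\Gamma S$. Up to errors $O(N^C\lambda^{-1/4})$, we thus have

$$
J'=J,\qquad
A'=A-S\,\nabla W\tau\otimes F^{-\top}\xi,\qquad
U'=U-S\,\Gamma F\tau\otimes F^{-\top}\xi .
$$

On the support of $\vartheta$, freeze all factors other than $\vartheta$ at $a=0$. This changes the expressions by at most $N^C/D$, where $C$ does not depend on $C_1$. For $C_1$ large this is at most $N^{-3}$.

At $a=0$ we have $\nabla W\tau=(b\cdot\tau)g$ and $\Gamma F\tau=(b\cdot\tau)\sin\varphi\,e_\varphi$. Together with (3.17) and $\eta\lesssim\lambda^{-19/20}$, this gives (3.13). $\square$

## 4. Passage to the limit with the number of layers

In this section the constants $C$ do not depend on $k$. For large $M$ put

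$$
\alpha=M^{-1/12},\qquad t_M=1-\frac{4}{M\alpha^2}=1-4M^{-5/6}.
$$

We say that $X$ *carries a layer of strength $M$* if

$$
|A+M\,g\otimes n_\alpha|+|U+M\sin\alpha\,e_\alpha\otimes n_\alpha|\le M\alpha^4
\qquad\text{for }a=0,\ t\in[t_M,1].
\tag{4.1}
$$

### 4.1. Rotation and amplification

**Lemma 4.1.** *Let $X$ be admissible and carry a layer of sufficiently large strength $M$. Take $M'=M^3$ and $\alpha'=\alpha^3$ in (3.11)–(3.12). Then $|A(1,0)e_{\alpha'}|\ge1$, and there is $t_*\in[t_M,1]$ such that*

$$
\cos\varphi>0\ \text{ on }[t_*,1],\qquad \omega\le3e^{-1/(3\alpha)}\ \text{ on }[0,t_*].
\tag{4.2}
$$

*Moreover, any map $X'$ satisfying (3.13) carries a layer of strength $M'$.*

*Proof.* By (4.1), $|A(1,0)e_{\alpha'}|\ge M\sin(\alpha-\alpha^3)-M\alpha^4\ge1$. Also $B=-M\cos\alpha\,n_\alpha\otimes n_\alpha+O(M\alpha^4)$ at $a=0$ on $[t_M,1]$.

As long as $t\ge t_M$ and $\alpha/2\le\alpha-\varphi\le\pi/4$, equations (3.11) and (3.12) give

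$$
\dot\varphi=M\alpha\sin^2(\alpha-\varphi)\,(1+O(\alpha)),\qquad
\frac{d}{dt}\log\omega=M\sin^2(\alpha-\varphi)\,(1+O(\alpha)).
$$

Consequently

$$
\frac{d}{dt}\cot(\alpha-\varphi)\ge\frac{M\alpha}2,\qquad
\frac{d}{dt}\log\omega\ge\frac{\dot\varphi}{2\alpha}.
$$

At $t=1$ we have $\alpha-\varphi\ge\alpha/2$, so $\cot(\alpha-\varphi)\le2/\alpha$. Going backward in time, $\alpha-\varphi$ increases and reaches $\pi/4$ at some $t_*\ge t_M$. On $[t_*,1]$ we have $|\varphi|\le\pi/4$, and

$$
\log\omega(t_*)\le-\frac{\pi/4-\alpha}{2\alpha}\le-\frac1{3\alpha}.
$$

For $t\le t_*$, the bound $B\le\mathrm{Id}$ gives $\omega(t)\le3\omega(t_*)$. This proves (4.2).

On $[t_{M'},1]$ we have $|A|+|U|\le3M$ at $a=0$. Since $J_t/J=\operatorname{tr}U$, it follows that

$$
|\varphi-\alpha'|+|\log(\mu/M')|\le CM(1-t_{M'})\le CM^{-3/2}.
$$

By (3.13) and $\vartheta(0)=1$, the left-hand side of (4.1) for $X'$, with $(M',\alpha')$ in place of $(M,\alpha)$, is at most $CM^{3/2}$. This is less than $M^2=M'(\alpha')^4$. $\square$

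### 4.2. The limit $j\to\infty$

Fix a compact interval $\mathcal I_0$ in the interior of $\mathcal I$.

**Proposition 4.2.** *For every $k$ there is a threshold $M(k)$, independent of $T$ and $W$, with the following property. Assume (3.10). Let $X_0$ be $(N_0,k_0)$-admissible and carry a layer of strength $M_0\ge M(k_0)$. Suppose that*

$$
J_0\in\mathcal I_0,\qquad B_0\le\tfrac12\mathrm{Id},\qquad
\mathcal N(X_0)\le\tfrac12c_0T^{1/2},\qquad
M_0^6\le N_0\le\exp(M_0^{1/24}).
\tag{4.3}
$$

*Then there is a map $X$ for which (3.1) is a solution of (1.1) that blows up at time $T$. It satisfies $|J-J_0|\le1/N_0$ everywhere, and at $t=0$*

$$
\|X-X_0\|_{C^{k_0}}+\|A-A_0\|_{L^\infty}+\|U-U_0\|_{L^\infty}\le1/N_0 .
\tag{4.4}
$$

*Proof.* **Step 1: the induction.** We construct $(N_j,k_j)$-admissible maps $X_j$ carrying layers of strength $M_j\ge M(k_j)$, with $M_j^6\le N_j\le\exp(M_j^{1/24})$.

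Given $X_j$, set

$$
M_{j+1}=M_j^3,\qquad \lambda_j=N_j^{C_*k_j},\qquad N_{j+1}=\lambda_j^2 .
$$

Let $X_{j+1}$ be given by Proposition 3.3, with $M'=M_{j+1}$ and $\alpha'=M_{j+1}^{-1/12}$. By Lemma 4.1 the proposition applies, and $X_{j+1}$ carries a layer of strength $M_{j+1}$.

Put $k_{j+1}=k_j+1$ if $M_{j+1}\ge M(k_j+1)$, and $k_{j+1}=k_j$ otherwise. Then (A1) and (A3) hold for $X_{j+1}$. The inequalities between $M_{j+1}$ and $N_{j+1}$ hold provided $M(k)^{1/12}\ge2C_*k$.

By (4.2), for $t\le t_*$ we have

$$
\omega\le3\exp\big(-M_j^{1/12}/3\big)\le3N_j^{-M_j^{1/24}/3}\le\lambda_j^{-2k_j}N_j^{-3},
\tag{4.5}
$$

if $M(k)$ is large enough.

It remains to check (A2). For $t\ge t_*$ we have $\cos\varphi>0$ and $\vartheta\ge-M_{j+1}^{-2}$. For $t\le t_*$, (4.5) gives $\mu\le N_j^{-2}$. In both cases (3.15) yields

$$
B_{j+1}\le B_j+CM_{j+1}^{-1}\,\mathrm{Id}.
\tag{4.6}
$$

By (3.13), $|J_{j+1}-J_j|\le N_j^{-2}$, and for every $r<\infty$

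$$
\sup_t\big(\|A_{j+1}-A_j\|_{L^r}+\|U_{j+1}-U_j\|_{L^r}\big)\le CM_{j+1}N_j^{-8/r}+CN_j^{-2}.
\tag{4.7}
$$

In particular, $\mathcal N(X_{j+1})\le\mathcal N(X_j)+CN_j^{-3/2}$. Since $T^{1/2}\ge N_0^{-1/2}$, the sums of all these increments lie within the margins in (4.3) when $M_0$ is large. So (A2) persists, and the induction continues indefinitely. Since $M_j\to\infty$, we also have $k_j\to\infty$.

**Step 2: convergence.** By (3.13), $X_j$ converges uniformly to a continuous map $X$. By (3.14) and (4.5), the derivatives of $X_{j+1}-X_j$ of order at most $k_j$ are bounded by $2N_j^{-2}$ outside the set

$$
\{t>t_{M_j},\ |a|\le N_j^{-4}\}.
$$

These sets shrink to the point $(1,0)$. Thus $X_j\to X$ in $C^\infty_{\rm loc}$ away from $(1,0)$. There $J\in\mathcal I$, and $R=0$ by (A3). Hence (3.1) is a smooth solution on $[0,T)$. Summing the increments gives the bound on $J-J_0$ and (4.4).

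The map $X(1,\cdot)$ is onto, as a uniform limit of surjections. It is also injective. Indeed, let $a\ne0$. For $t$ near $1$, the map $X(t,\cdot)$ sends a given small ball about $a$ onto a set containing a fixed neighbourhood of $X(1,a)$. A label $a'$ outside that ball with $X(1,a')=X(1,a)$ would then contradict the injectivity of $X(t,\cdot)$. The solution therefore extends smoothly to $t=T$ away from $x_*=X(1,0)$.

Since $\log N_j/\log M_j\to\infty$, the right-hand sides of (4.7) are summable for every $r$. Together with $\nabla p(\varrho)=\mathbf w-\mathbf u$, this gives the Sobolev bounds in Definition 2.2. Since $e_\varphi\cdot n_\varphi=0$, (3.13) gives $|\operatorname{tr}(U_{j+1}-U_j)|\le CN_j^{-2}$. So $\operatorname{div}\mathbf u$ is bounded.

**Step 3: blow-up.** By the last estimate and (4.6), $\operatorname{tr}A_{j+1}\le\operatorname{tr}A_j+C/M_{j+1}$. Hence (4.1) gives

$$
\operatorname{tr}A(t,0)\le\operatorname{tr}A_j(t,0)+1\le-M_j/2\qquad\text{for }t_{M_j}\le t<1 .
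$$

Thus $\operatorname{div}\mathbf w$ and $\Delta p(\varrho)=\operatorname{div}\mathbf w-\operatorname{div}\mathbf u$ tend to $-\infty$ along the trajectory with label $0$. Also

$$
\int_{t_{M_j}}^1|\operatorname{tr}A(t,0)|\,dt\ge2M_j^{1/6}\to\infty .
$$

Finally, if $\int_0^T\|\nabla\mathbf u\|_{L^\infty}\,dt$ were finite, then $F^{-1}$, and hence $A$, would be bounded. This is impossible. $\square$

## 5. Small data: proof of Theorem 2.3

We may assume $\bar\varrho=1$ and, by Galilean invariance, $\bar{\mathbf w}=0$. Choose $\mathcal I_0$ with $1$ in its interior. For large $T$ put

$$
M=(\log T)^{25},\qquad \alpha=M^{-1/12},\qquad g=(\sin\alpha,\cos\alpha),\qquad h=h_{M^{-2}}.
$$

Then $e_\alpha=(1,0)$ and $n_\alpha=(0,1)$. Define $\mathbf w^s(x_2)$ and $\varrho^s(x_2)$ by

$$
T\mathbf w^s=-Mh\,g,\qquad T\partial_2p(\varrho^s)=-M\cos\alpha\;h,\qquad \int\varrho^s=1 .
$$

The density $\varrho^s$ is periodic because $h$ has mean zero. The corresponding velocity is $T\mathbf u^s=-M\sin\alpha\,h(x_2)\,e_\alpha$, so this is an exact stationary solution of (1.1).

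Let $Y$ be the inverse of $x_2\mapsto\int_0^{x_2}\varrho^s$. The Lagrangian form of the solution is

$$
X_0(t,a)=\big(a_1-tM\sin\alpha\,h(Y(a_2)),\ Y(a_2)\big),\qquad W(a)=-Mh(Y(a_2))\,g .
$$

It has $R=0$ and satisfies (3.10). With $h'$ evaluated at $Y(a_2)$,

$$
A_0=-Mh'\,g\otimes n_\alpha,\qquad
U_0=-Mh'\sin\alpha\,e_\alpha\otimes n_\alpha,\qquad
B_0=-Mh'\cos\alpha\,n_\alpha\otimes n_\alpha .
$$

Since $h'(0)=1$, the map $X_0$ carries a layer of strength $M$. Furthermore,

$$
B_0\le M^{-1}\mathrm{Id},\qquad \mathcal N(X_0)\le CM,\qquad J_0=1+O(M/T),
$$

and $\|X_0-\mathrm{id}\|_l+\|W\|_l\le C_lM^{2l+1}$ for every $l$. Take $N_0=2T$, $k_0=m+1$ and $K_l\ge C_l$. For large $T$, the map $X_0$ is $(N_0,k_0)$-admissible and satisfies (4.3).

Proposition 4.2 now gives a solution that blows up at time $T$. By (4.4),

$$
\|X(0,\cdot)-\mathrm{id}\|_{C^{m+1}}\le(\log T)^{C_m}/T .
$$

Its initial data are

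$$
\varrho_0=J(0,\cdot)^{-1}\circ X(0,\cdot)^{-1},\qquad \mathbf w_0=T^{-1}W\circ X(0,\cdot)^{-1},
$$

so they satisfy the required bound after $C_m$ is enlarged. The bound for all times follows from $|J-J_0|\le1/N_0$ and $|W|\le CM$. $\square$

## 6. Short times: proof of Theorem 2.4

**Step 1: an approximate solution.** Fix a unit vector $g$. Adding

$$
\chi(x/\ell)\big(g\otimes g^\flat-\nabla\mathbf w_*(0)\big)x
$$

to $\mathbf w_*$ changes it by $O(\ell^{2/r})$ in $W^{1,r}$. We may therefore assume that $\nabla\mathbf w_*(0)=g\otimes g^\flat$.

We also normalise $\int\varrho_*=1$. By Moser's theorem [12], any two smooth positive volume forms of equal mass on a closed connected manifold are related by a diffeomorphism isotopic to the identity. This gives a smooth diffeomorphism $Y$, with $Y-\mathrm{id}$ periodic, such that $\det\nabla Y=1/\varrho_*(Y)$. After translating the labels, $Y(0)=0$. Choose $\mathcal I_0$ so that its interior contains the range of $1/\varrho_*$.

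The Cauchy problem

$$
\partial_sX=\mathbf w_*\circ Y-(\nabla X)^{-\top}\nabla p(1/\det\nabla X),\qquad X|_{s=0}=Y,
$$

formally determines all derivatives of $X$ in $s$ at $s=0$. Fix integers $L\ge r$ and $n\ge4C_*L$, and let $X^\sharp(s,a)$ be the resulting Taylor polynomial of degree $n$ in $s$. For small $T$ set

$$
X_{-1}(t,a)=X^\sharp(Tt,a),\qquad W=T\,\mathbf w_*\circ Y,\qquad N=T^{-L}.
$$

Then (3.10) holds, and

$$
R_{-1}=O(T^{n+1}),\qquad A_{-1},\,U_{-1}=O(T),\qquad \mathcal N(X_{-1})=O(T).
$$

With $(K_m)$ chosen in terms of $X^\sharp$ and $\mathbf w_*$, the map $X_{-1}$ is $(N,1)$-admissible for all small $T$.

**Step 2: the first layer.** Put $M=1/T$ and $\alpha=M^{-1/12}$. Since $A_{-1}(1,0)=T\,g\otimes g^\flat+O(T^2)$, we have $|A_{-1}(1,0)e_\alpha|\ge T/2\ge1/N$. Apply Proposition 3.3 with $M'=M$ and $\alpha'=\alpha$, and call the resulting map $X_0$.

By (3.11) and (3.12),

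$$
\varphi=\alpha+O(T),\qquad \mu=M(1+O(T))\qquad\text{on }[0,1].
$$

Therefore (3.13) shows that $X_0$ carries a layer of strength $M$. Since $\cos\varphi>0$ on $[0,1]$, (3.15) gives $B_0\le CT\,\mathrm{Id}$. By (3.13), $\mathcal N(X_0)\le CT$ and $J_0\in\mathcal I_0$.

Thus, for small $T$, the map $X_0$ satisfies the hypotheses of Proposition 4.2 with $N_0=N^{2C_*}$ and $k_0=2$. We obtain a solution that blows up at time $T$.

**Step 3: the initial data.** Let $\mathbf u_*=\mathbf w_*-\nabla p(\varrho_*)$. At $t=0$ we have $A_{-1}=T\nabla\mathbf w_*\circ Y$ and $U_{-1}=T\nabla\mathbf u_*\circ Y$. By (3.13) and (4.4), at $t=0$,

$$
T^{-1}\big(\|A-A_{-1}\|_{L^r}+\|U-U_{-1}\|_{L^r}\big)\le CT^{-1}\big(MN^{-8/r}+N^{-2}\big)\longrightarrow0
\qquad\text{as }T\to0 .
$$

Moreover, $X(0,\cdot)\to Y$ and $J(0,\cdot)\to\det\nabla Y$ uniformly. Changing variables, we find that $(\varrho_0,\mathbf w_0)\to(\varrho_*,\mathbf w_*)$ uniformly, and that

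$$
\nabla\mathbf w_0\to\nabla\mathbf w_*,\qquad \nabla\mathbf u_0\to\nabla\mathbf u_*\qquad\text{in }L^r .
$$

Consequently $p(\varrho_0)\to p(\varrho_*)$ in $W^{2,r}$. Since $r>2$ and $p^{-1}$ is smooth, $\varrho_0\to\varrho_*$ in $W^{2,r}$. This completes the proof. $\square$
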